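\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Almost no simple $3$-polytope is Delzant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that only an exponentially small proportion of the combinatorial types of simple $3$-polytopes come from smooth projective toric threefolds, and that a typical type forces linearly many singular fixed points. For smooth complete toric threefolds we prove a zero--one law.
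\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A polarised smooth projective toric threefold is described by a simple $3$-polytope: the tetrahedron describes $\mathbb P^3$, the cube describes $(\mathbb P^1)^3$, and cutting off a vertex or an edge corresponds to a blowup. The same combinatorial types occur as moment polytopes of symplectic toric $6$-manifolds \cite{Delzant}, and we call them \emph{Delzant}.

It is an old problem to decide which combinatorial types come from smooth toric varieties. Oda \cite{Oda} expressed the three-dimensional case in terms of integer weightings on the dual triangulation of the sphere. In higher dimensions, Gretenkort, Kleinschmidt and Sturmfels \cite{GKS} showed that not all types occur, answering a question of Ewald.

In dimension $3$ there is no topological obstruction, since by the four colour theorem every simple $3$-polytope carries a quasitoric manifold \cite{DJ}. There is, however, an algebraic one. Delaunay \cite{Delaunay} proved that a Delzant $3$-polytope has a triangular or quadrilateral facet; for instance, the dodecahedron is not Delzant. This excludes very little, because all but an exponentially small proportion of simple $3$-polytopes have a triangular facet. It therefore leaves open whether Delzant types are the rule or the exception.

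The purpose of this paper is to settle that question. We find an obstruction which is \emph{local}: it is carried by a bounded part of the polytope, and cannot be removed by changing the remainder.

\subsection{Icosahedral caps}
We work with the triangulation dual to the polytope. A \emph{cap} in a triangulation is a subcomplex isomorphic to the boundary of the icosahedron with one triangle removed. Its three boundary vertices are its \emph{corners}. On the side of polytopes, a cap arises from a connected sum with a dodecahedron at a vertex.

In a complete fan, the cones of a cap normally subdivide the simplicial cone spanned by its corners. If they are smooth, the cap is thus a resolution of a toric singularity. Projectivity forces the canonical class of this resolution to be nef. We shall see that a cap has exactly enough room for this to happen, and that the resulting equalities determine every ray. In this way a purely combinatorial feature of the polytope prescribes a particular singularity, which need not fit with the surrounding facets.

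\subsection{Main results}
We begin with the rigidity statement.

\begin{theorem}[Theorem~\ref{thm:caps}]
In the fan of a smooth projective toric threefold, every cap, with at most one exception, is a crepant resolution of the quotient singularity $\frac1{19}(1,7,11)$, and each of its corners has degree at least $9$.
\end{theorem}

Caps with a corner of degree $6$ occur many times in a typical triangulation. This leads to our main theorem.

\begin{theorem}[Theorem~\ref{thm:main}]
There is a constant $c>0$ with the following property. For $n$ large, and for all but a proportion $e^{-cn}$ of the combinatorial types of simple $3$-polytopes with $n$ facets, every projective toric threefold of that type has at least $cn$ singular torus-fixed points. In particular, the proportion of Delzant types is at most $e^{-cn}$.
\end{theorem}

The order of growth is optimal, as there are $2n-4$ fixed points in total.

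Next we drop projectivity. Call a triangulation \emph{toric} if it underlies a smooth complete fan. Suyama \cite{Suyama} studied the question of whether every triangulation is toric, and proved that those with at most $18$ vertices are. We show that the answer is asymptotically all or nothing.

\begin{theorem}[Theorem~\ref{thm:zeroone}]
Exactly one of the following holds.
\begin{enumerate}
\item Every triangulation with a vertex of degree $3$ is toric, and the proportion of non-toric triangulations with $n$ vertices tends to $0$ exponentially.
\item The proportion of toric triangulations with $n$ vertices tends to $0$ exponentially.
\end{enumerate}
\end{theorem}

We have not been able to decide between these alternatives, so the non-projective question remains open. Nor do we classify the individual Delzant types.

Finally, in Appendix~\ref{sec:example} we check that the resolution of $\frac1{19}(1,7,11)$ by a cap exists and is projective. This rules out the most obvious candidate for such a classification.

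\begin{proposition}[Proposition~\ref{prop:example}]
There is a Delzant type which cannot be obtained from the tetrahedron by repeatedly cutting off vertices and edges.
\end{proposition}

\subsection{Comparison to previous results}
Delaunay's theorem is proved by studying an extremal curve of positive anticanonical degree; Ayzenberg \cite{Ayzenberg} gives a combinatorial account. The argument produces one small facet somewhere on the polytope. Our Proposition~\ref{prop:nef} is a relative version of it. It can also be extracted from the theory of extremal rays of Mori \cite{Mori} and Reid \cite{Reid}, and we include a direct proof. In the relative setting the canonical class really can be nef, so this step gives no contradiction by itself. The new input is the analysis of the nef case in Section~\ref{sec:caps}.

That a typical triangulation contains many copies of a fixed pattern is due to Richmond and Wormald \cite{RW}; see also \cite{BGR}. Appendix~\ref{sec:patterns} proves the form we use, starting from Tutte's enumeration \cite{Tutte}.

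\section{Background and conventions}

\subsection{Triangulations and discs}
A \emph{triangulation} is a simplicial complex homeomorphic to $S^2$. We count triangulations up to isomorphism. By Steinitz's theorem, those with $n$ vertices correspond by duality to the combinatorial types of simple $3$-polytopes with $n$ facets.

A \emph{disc} is a simplicial complex homeomorphic to a closed disc and having exactly three boundary vertices, called its \emph{corners}. A \emph{copy} of a disc $D$ in a complex $K$ is a subcomplex isomorphic to $D$. We call two copies \emph{disjoint} if they have no triangle in common.

\subsection{Realisations}
Let $N$ be a lattice of rank $3$. A \emph{realisation} of a triangulation $K$ is a complete simplicial rational fan in $N_\R$ with underlying complex $K$. A \emph{convex realisation} of a disc $D$ is a simplicial rational fan with underlying complex $D$, whose corners are linearly independent and whose support is the cone they span. We identify each vertex with the primitive generator of its ray.

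A triangle is \emph{smooth} if its vertices form a basis of $N$; equivalently, the corresponding fixed point of the toric variety is a smooth point. A realisation is \emph{smooth} if all its triangles are, and \emph{projective} if it carries a strictly convex conewise linear function. Thus a type is Delzant if and only if the dual triangulation has a smooth projective realisation.

\begin{lemma}\label{lem:convex}
Let $D$ be a disc which is a subcomplex of the complex underlying a simplicial fan in $N_\R$. Then either the cones of $D$ form a convex realisation, or their union contains an open half-space. If two disjoint discs in a realised triangulation $K$ are both of the second kind, then their union is $K$.
\end{lemma}

\begin{proof}
The boundary of $D$ gives a simple closed curve on the sphere of rays. If the corners are linearly dependent, this curve lies in a great circle and so equals it; then $D$ is a hemisphere. Otherwise it bounds a strictly convex spherical triangle, and $D$ is either this triangle or the closure of its complement. The latter contains an open hemisphere. For the last claim, two disjoint open hemispheres are opposite, so their closures cover the sphere.
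\end{proof}

\subsection{Smooth fans in the plane}
Let $u_0,\dots,u_{d-1}$ be the rays of a smooth complete fan in $\Z^2$, in cyclic order. We have $u_{j-1}+u_{j+1}=n_ju_j$ for an integer $n_j$, which we call the \emph{weight} of $u_j$. Inserting the sum of two adjacent rays creates a ray of weight $1$, and raises the weights of its two neighbours by $1$.

We use the following classification \cite[\S2.5]{Fulton}. If $d=3$, all weights are $-1$. If $d\ge4$, the fan is obtained by such insertions from a fan with weights $(0,k,0,-k)$. In particular, for $d=5$ the weights are, up to rotation and reversal,
\begin{equation}\label{eq:pentagon}
(0,\,-k,\,1,\,1,\,k+1),\qquad k\ge0.
\end{equation}

\begin{lemma}\label{lem:nine}
If three consecutive rays have weights $2,4,3$, then $d\ge9$.
\end{lemma}

\begin{proof}
We have $d\ge4$. The rays of weights $\pm k$ in the initial four-ray fan are opposite; call them $\pm u$. They divide the other rays into two arcs, with $m$ and $m'$ rays, so that $d=m+m'+2$. Each arc arises by insertions from a single ray of weight $0$.

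We claim that if a non-empty block of consecutive rays in an arc of $m$ rays has all weights at least $2$, then
\begin{equation}\label{eq:block}
\sum_{u_j\text{ in the block}}(n_j-1)\le m-2.
\end{equation}
For $m=1,2$ the weights are $(0)$ and $(1,1)$, and there is no such block. For $m\ge3$, remove the ray that was inserted into the arc last. It has weight $1$, so it is outside the block. Its removal lowers at most one weight in the block, at an end of the block. If that weight becomes $1$, discard the corresponding ray from the block. The left side of \eqref{eq:block} drops by at most $1$. If the block is now empty, the left side was $1\le m-2$. Otherwise the claim follows by induction.

At most one of our three rays is $\pm u$, since the middle weight is non-zero. If none is, then \eqref{eq:block} gives an arc with at least $8$ rays. If the ray of weight $2$ or $3$ is $\pm u$, we get an arc with at least $7$ or $6$ rays respectively, and the other arc is non-empty. If the ray of weight $4$ is $\pm u$, the two arcs have at least $3$ and $4$ rays. In each case $d\ge9$.
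\end{proof}

\subsection{Wall relations}
We return to rank $3$. If an edge $vw$ lies in two smooth triangles $vwy$ and $vwz$, then
\begin{equation}\label{eq:wall}
y+z=n(v,w)\,w+n(w,v)\,v
\end{equation}
for unique integers $n(v,w)$ and $n(w,v)$. We call $n(v,w)$ the \emph{weight of $vw$ at $v$}. If $v$ is surrounded by smooth triangles, its neighbours define a smooth complete fan in $N/\Z v$, and the weights of that fan are the $n(v,w)$.

For a real function $f$ on the vertices we put
\[
\pair f{vw}=f(y)+f(z)-n(v,w)f(w)-n(w,v)f(v).
\]
A smooth realisation, complete or convex, is projective if and only if there is an $f$ with $\pair fe>0$ for every interior edge $e$. For the constant function $1$ we obtain
\[
\pair1{vw}=2-n(v,w)-n(w,v),
\]
which is the anticanonical degree of the curve corresponding to $vw$.

\section{Discs without vertices of small degree}

In this section we show that a smooth projective convex realisation has nef canonical class, unless it has an interior vertex of degree $3$ or $4$. The mechanism is that a curve of non-negative self-intersection on a toric surface can be broken into other invariant curves.

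\begin{lemma}\label{lem:split}
Let $v$ be surrounded by smooth triangles, with neighbours $w_0,\dots,w_{d-1}$ in cyclic order. Suppose that $n(v,w_0)\le0$. Then there are integers $\ell_2,\dots,\ell_{d-2}>0$ and $\ell_{d-1}\ge0$ such that
\[
\pair f{vw_0}=\sum_{j=2}^{d-1}\ell_j\pair f{vw_j}\qquad\text{for every }f.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the integral linear form with $\ell(v)=\ell(w_1)=0$ and $\ell(w_0)=-1$, and put $\ell_j=\ell(w_j)$. By \eqref{eq:wall} we have $\ell_{d-1}=-n(v,w_0)\ge0$. In the plane $N_\R/\R v$, rotate a ray from $w_1$ towards $w_2$ through a full turn. The form $\ell$ is positive during the first half of the turn and negative during the second. Hence $w_{d-1}$ is reached after at most half a turn, and $\ell_2,\dots,\ell_{d-2}$ are positive.

Now expand $\sum_{j=0}^{d-1}\ell_j\pair f{vw_j}$. The coefficient of $f(w_j)$ is
\[
\ell_{j-1}+\ell_{j+1}-n(v,w_j)\ell_j,
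\]
which vanishes by \eqref{eq:wall}. So the sum is a constant multiple of $f(v)$. It vanishes whenever $f$ is linear, so the constant is $0$.
\end{proof}

\begin{proposition}\label{prop:nef}
Let $D$ be a disc whose interior vertices all have degree at least $5$. In a smooth projective convex realisation of $D$, every interior edge $vw$ satisfies
\[
n(v,w)+n(w,v)\ge2.
\]
\end{proposition}

\begin{proof}
Choose $f$ with $\pair fe>0$ for all interior edges $e$. Suppose that some interior edge has $\pair1e>0$. Among such edges take $e=vw$ with $\pair fe$ minimal. The two weights of $e$ are integers with sum at most $1$, so we may assume that $n(v,w)\le0$.

If $v$ were a corner, the images of its neighbours in $N_\R/\R v$ would be non-zero vectors in a strictly convex cone. Then \eqref{eq:wall} would give $n(v,w)>0$. So $v$ is an interior vertex, and Lemma~\ref{lem:split} applies with $w_0=w$ and $d\ge5$. Applied to the constant function $1$, it gives an index $j\ge2$ with $\ell_j>0$ and $\pair1{vw_j}>0$. Applied to $f$, it gives $\pair f{vw_j}<\pair fe$, since at least two of the coefficients are positive integers. This contradicts the choice of $e$.
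\end{proof}

\begin{remark}\label{rem:delaunay}
The same proof recovers Delaunay's theorem, that a triangulation with all degrees at least $5$ has no smooth projective realisation. Indeed, we would find $\pair1e\le0$ for every edge. The conewise linear function with value $1$ at every vertex would then be concave on $N_\R$. This is impossible, as it is positive away from the origin and vanishes at the origin.
\end{remark}

\section{Rigidity of caps}\label{sec:caps}

We now apply Proposition~\ref{prop:nef} to a cap. We first treat a cap by itself, and then place it inside a complete fan.

\subsection{The local statement}

\begin{definition}\label{def:cap}
The \emph{cap} is the disc obtained by removing a triangle from the boundary of the icosahedron. We label its corners $a,b,c$, and its interior vertices as in Figure~\ref{fig:cap}. It has the rotational symmetry
\[
(a\;b\;c)(A\;B\;C)(\alpha\;\beta\;\gamma)(P\;Q\;R),
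\]
and up to this symmetry the neighbours of the interior vertices, in cyclic order, are
\[
C:\ a,b,\beta,R,\alpha;\qquad
\alpha:\ a,C,R,Q,B;\qquad
R:\ C,\beta,P,Q,\alpha.
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \t in {0,120,240}{
\begin{scope}[rotate=\t]
\draw (90:4.6)--(210:4.6);
\draw (90:4.6)--(150:1.7)--(210:4.6);
\draw (90:4.6)--(90:1.9);
\draw (90:1.9)--(150:1.7)--(210:1.9);
\draw (90:1.9)--(150:0.65)--(210:1.9);
\draw (150:1.7)--(150:0.65)--(270:0.65);
\end{scope}}
\foreach \t/\r/\l in {90/4.6/a,210/4.6/b,330/4.6/c,270/1.7/A,30/1.7/B,150/1.7/C,90/1.9/\alpha,210/1.9/\beta,330/1.9/\gamma,270/0.65/P,30/0.65/Q,150/0.65/R}
\node[circle,draw,fill=white,inner sep=0pt,minimum size=15pt] at (\t:\r) {\small$\l$};
\end{tikzpicture}
\caption{The cap, as an abstract complex.}
\label{fig:cap}
\end{figure}

\begin{theorem}\label{thm:rigid}
In a smooth projective convex realisation of the cap we have, possibly after relabelling by a reflection,
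\begin{equation}\label{eq:nineteen}
C=\frac{7a+11b+c}{19},\qquad
\alpha=\frac{14a+3b+2c}{19},\qquad
R=\frac{9a+6b+4c}{19},
\end{equation}
together with the rotations of these equations. The realisation is a crepant resolution of $\frac1{19}(1,7,11)$. At each corner, the three interior edges have weights $2,4,3$.
\end{theorem}

\begin{proof}
\textbf{Step 1: counting weights.}
All nine interior vertices have degree $5$. By \eqref{eq:pentagon}, the edges at such a vertex consist of two consecutive edges of non-positive weight, two consecutive edges of weight $1$, and one edge of weight $k+1\ge1$. There are thus exactly $18$ ordered pairs $(v,w)$ with $v$ interior and $n(v,w)\le0$.

At most $9$ of these pairs have $w$ a corner, as there are $9$ edges from interior vertices to corners. If $w$ is interior, then $n(w,v)\ge2$ by Proposition~\ref{prop:nef}. Each interior vertex $w$ has at most one weight $\ge2$, so there are at most $9$ pairs of this second kind. Both bounds are therefore attained, and we conclude the following.
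\begin{enumerate}
\item An edge from an interior vertex $v$ to a corner has non-positive weight at $v$.
\item Each interior vertex has exactly one edge of weight $\ge2$, and this edge has non-positive weight at its other end.
\item An edge with weight $1$ at an interior vertex has weight $1$ at its other end.
\end{enumerate}
For (3), the other end is interior by (1). The weight there is at least $1$ by Proposition~\ref{prop:nef}, and at most $1$ by (2). We call the edges in (3) \emph{even}.

Let $w_1,w_2,w_3,w_4$ be consecutive neighbours of an interior vertex $v$, where $vw_2$ and $vw_3$ are its two even edges. The wall relations read $w_1+w_3=w_2+v$ and $w_2+w_4=w_3+v$. Adding them gives
\begin{equation}\label{eq:midpoint}
2v=w_1+w_4.
\end{equation}

\textbf{Step 2: locating the even edges.}
By (1), the non-positive edges at $C$ are $Ca$ and $Cb$. So the edge of weight $\ge2$ at $C$ is $C\alpha$ or $C\beta$, and similarly for $A$ and $B$. The non-positive edges at $\alpha$ are $\alpha a$ and exactly one of $\alpha B$, $\alpha C$, and similarly for $\beta$ and $\gamma$. By (2), the edges of weight $\ge2$ at $A,B,C$ therefore form a perfect matching of the hexagon $A\gamma B\alpha C\beta$. A reflection exchanges the two perfect matchings, so we may assume that these edges are $C\alpha$, $A\beta$ and $B\gamma$.

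The even edges at $C$ are then $C\beta$ and $CR$, and the rotated statements hold at $A$ and $B$. In particular $\alpha B$ is even. As $\alpha a$ is not, the other even edge at $\alpha$ is $\alpha Q$. In the same way $\beta R$ is even, so the even edges at $R$ are $RC$ and $R\beta$. Now \eqref{eq:midpoint} gives
\begin{equation}\label{eq:three}
2C=b+\alpha,\qquad 2\alpha=a+R,\qquad 2R=\alpha+P,
\end{equation}
and the rotations of these equations.

\textbf{Step 3: solving.}
Eliminating $\alpha,\beta,\gamma$, we obtain
\[
3R=a+2P,\qquad 3P=b+2Q,\qquad 3Q=c+2R.
\]
Hence $27R=9a+6b+4c+8R$, and \eqref{eq:nineteen} follows from \eqref{eq:three}.

The triangle $abC$ is smooth, so $N$ is generated by $a,b,c$ and $\frac1{19}(7a+11b+c)$. This identifies the singularity. The coefficients in each equation of \eqref{eq:nineteen} sum to $1$, so the resolution is crepant. Finally, $B=\frac1{19}(11a+b+7c)$, and modulo $a$ we have
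\[
b+\alpha\equiv2C,\qquad C+B\equiv4\alpha,\qquad \alpha+c\equiv3B.
\]
These are the weights at $a$. The other corners follow by rotation.
\end{proof}

\subsection{Caps in complete fans}

\begin{theorem}\label{thm:caps}
Let $K$ be a triangulation with a smooth projective realisation. With at most one exception, each cap in $K$ is realised as in Theorem~\ref{thm:rigid}, and its corners have degree at least $9$ in $K$.
\end{theorem}

\begin{proof}
If a corner of a cap has degree $5$ in $K$, then $K$ is the icosahedron, which Remark~\ref{rem:delaunay} excludes. So the interior vertices of a cap form a connected component of the graph induced on the vertices of degree $5$. Every triangle of a cap contains an interior vertex, so distinct caps are disjoint.

If two caps were not convexly realised, their union would be $K$ by Lemma~\ref{lem:convex}. All degrees in $K$ would then be at least $5$, again contradicting Remark~\ref{rem:delaunay}. Theorem~\ref{thm:rigid} applies to every convexly realised cap. The bound on the degrees is Lemma~\ref{lem:nine}, applied to the plane fan at each corner.
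\end{proof}

To count singular points we use a disc which contains a cap together with all the triangles at one corner.

\begin{definition}
Let $D_*$ be the disc obtained from the cap by adding a vertex $x$ and the triangles $xab$ and $xac$. It has corners $x,b,c$ and $21$ triangles, and $a$ is an interior vertex of degree $6$.
\end{definition}

\begin{corollary}\label{cor:singular}
Suppose that a triangulation $K$ contains $k$ pairwise disjoint copies of $D_*$. Then every projective realisation of $K$ has at least $k-1$ triangles which are not smooth.
\end{corollary}

\begin{proof}
The caps of two of the copies do not cover $K$, since they miss the added triangles. By Lemma~\ref{lem:convex}, the cap is convexly realised in at least $k-1$ copies. Suppose that all $21$ triangles in such a copy are smooth. By Theorem~\ref{thm:rigid}, the plane fan at $a$ has consecutive weights $2,4,3$. This fan is smooth and complete with six rays, contradicting Lemma~\ref{lem:nine}.
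\end{proof}

\begin{example}
Start with the tetrahedron and replace two of its triangles by $D_*$. The result has no smooth projective realisation, whichever discs are substituted for the other two triangles. Subdivide a third triangle at a new vertex, and then one of the resulting triangles at another. We obtain a non-Delzant type with $26$ facets, including both a triangle and a quadrilateral.
\end{example}

\section{The typical polytope}

In this section we pass from the local obstruction to the asymptotic statement. We need the following result, which is proved in Appendix~\ref{sec:patterns}.

\begin{proposition}\label{prop:patterns}
Let $D$ be a disc. There is an $\varepsilon>0$ such that, for $n\ge1/\varepsilon$, the proportion of triangulations with $n$ vertices which do not contain $\lceil\varepsilon n\rceil$ pairwise disjoint copies of $D$ is at most $12n\,2^{-\varepsilon n}$.
\end{proposition}

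\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for $n$ large, all but a proportion $e^{-cn}$ of the triangulations $K$ with $n$ vertices have the following properties.
\begin{enumerate}
\item Every projective realisation of $K$ has at least $cn$ triangles which are not smooth.
\item A smooth complete toric threefold with underlying complex $K$, if one exists, cannot be made projective by fewer than $cn$ successive blowups along orbit closures.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Proposition~\ref{prop:patterns} for $D_*$, and put $c=\varepsilon/3$. For $n$ large we have $12n\,2^{-\varepsilon n}\le e^{-cn}$ and $(\varepsilon n-1)/2\ge cn$. Suppose that $K$ has at least $\varepsilon n$ pairwise disjoint copies of $D_*$. Then (1) follows from Corollary~\ref{cor:singular}.

For (2), a blowup along an orbit closure subdivides at most two triangles, and so alters at most two of the copies. By Corollary~\ref{cor:singular}, at most one copy survives in a smooth projective model. Hence at least $(\varepsilon n-1)/2$ blowups are needed.
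\end{proof}

\section{A zero--one law for complete fans}

We now allow non-projective fans. The disc $D_*$ is then no longer an obstruction; see Remark~\ref{rem:nonprojective}. We show instead that any non-toric triangulation with a vertex of degree $3$ can be turned into a local obstruction. For this we need to control the cone spanned by the corners of a disc.

\subsection{Octahedral collars}

\begin{definition}
Let $D$ be a disc with corners $a_1,a_2,a_3$. We write $D^+$ for the disc obtained by adding new corners $x_1,x_2,x_3$, and the six triangles $a_ia_jx_k$ and $a_ix_jx_k$ with $\{i,j,k\}=\{1,2,3\}$.
\end{definition}

\begin{lemma}\label{lem:collar}
A smooth convex realisation of $D^+$ restricts to a convex realisation of $D$. If $r=|\det(a_1,a_2,a_3)|$, then $a_1+a_2+a_3\in rN$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:convex}. For the second we may assume that $r\ge2$, and we orient $N$ so that $\det(a_1,a_2,a_3)=r$. Write
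\[
rx_i=\sum_jm_{ij}a_j
\]
with $M=(m_{ij})$ an invertible matrix with integer entries.

The triangle $x_1a_2a_3$ is smooth, and lies on the opposite side of $a_2a_3$ from $a_1$. Hence $m_{11}=-1$. Around $a_1$ the vertices $a_2,a_3,x_2,x_3$ appear in this cyclic order, so $\det(a_1,x_2,x_3)=1$. This says that $m_{22}m_{33}-m_{23}m_{32}=r$. By symmetry,
\begin{equation}\label{eq:products}
m_{ii}=-1,\qquad m_{ij}m_{ji}=1-r\quad(i\ne j).
\end{equation}

Every $2\times2$ minor of $M$ is, up to sign, $r$ times the determinant of one of the $a_i$ and two of the $x_j$. It is therefore divisible by $r$. The $a_i$ lie in the interior of the cone spanned by the $x_j$, so $M^{-1}$ has positive entries. The diagonal entries of the adjugate of $M$ equal $r>0$, so all its entries are positive. Writing out the off-diagonal ones gives
\begin{equation}\label{eq:adjugate}
m_{ij}+m_{ik}m_{kj}\in r\Z_{>0}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
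\end{equation}

By \eqref{eq:products}, the entries $m_{ij}$ and $m_{ji}$ are non-zero with opposite signs. After relabelling we may assume that $m_{21}<0$. Then $m_{23}m_{31}>0$ by \eqref{eq:adjugate}. If both factors were negative, we would have $m_{32}>0$ and $m_{31}+m_{32}m_{21}<0$, contrary to \eqref{eq:adjugate}. So both are positive, and there are positive integers $u,v,w$ with
\[
M=\begin{pmatrix}
-1&(r-1)/u&-w\\
-u&-1&(r-1)/v\\
(r-1)/w&-v&-1
\end{pmatrix}.
\]

For $(i,j)=(2,1)$, condition \eqref{eq:adjugate} gives $(r-1)^2/(vw)-u\ge r$, so $vw<r$. For $(i,j)=(1,2)$, it says that $(r-1)/u+vw$ is a positive multiple of $r$. This number is less than $2r$, so it equals $r$; that is,
\[
uvw-1=r(u-1).
\]
By cyclic symmetry the same holds with $v$ or $w$ on the right. Hence $u=v=w$.

If $u>1$, then $r=u^2+u+1$. Each row of $M$ then has entries $-1$, $u+1$, $-u$, with sum zero, contradicting invertibility. So $u=1$, and the first row reads $a_1+a_2+a_3=r(a_2-x_1)$.
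\end{proof}

\subsection{The two alternatives}

\begin{theorem}\label{thm:zeroone}
If every triangulation with a vertex of degree $3$ is toric, then the proportion of non-toric triangulations with $n$ vertices tends to $0$ exponentially. Otherwise, the proportion of toric triangulations with $n$ vertices tends to $0$ exponentially.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:patterns} for the disc with one interior vertex.

Suppose that $K$ is not toric and has a vertex $t$ of degree $3$. Let $D$ be the disc obtained by deleting $t$. We claim that $D^+$ has no smooth convex realisation. If it had one, Lemma~\ref{lem:collar} would give a smooth convex realisation of $D$ for which
\[
t=-\frac{a_1+a_2+a_3}{r}
\]
is a lattice vector. We have $\det(t,a_i,a_j)=\pm1$ for $i\ne j$. Adding the three cones $ta_ia_j$ would then give a smooth complete fan with complex $K$, a contradiction.

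If a realised triangulation contains three pairwise disjoint copies of $D^+$, then one of them is convexly realised by Lemma~\ref{lem:convex}. Such a triangulation is therefore not toric. We conclude by Proposition~\ref{prop:patterns} for $D^+$.
\end{proof}

\appendix

\section{Counting copies of a disc}\label{sec:patterns}

A \emph{rooted} triangulation is a triangulation with an ordered triple of vertices spanning a triangle. It has no non-trivial automorphisms. Tutte \cite{Tutte} proved that the number of rooted triangulations with $n=m+3\ge4$ vertices is
\[
T_n=\frac{2\,(4m+1)!}{(m+1)!\,(3m+2)!}.
\]
We need only the consequence $T_{n+1}\le\frac{256}{27}T_n\le10\,T_n$.

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
Let $D$ have $s$ interior vertices and $t=2s+1$ triangles. The triangles of a copy of $D$ form a connected set in the trivalent dual graph. This set is traced out by a walk of length $2t-2$ starting at any of its members. So any triangle of any triangulation lies in at most $9^t$ copies of $D$. Put
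\[
L=2t\cdot9^t,\qquad \varepsilon=\frac1{4\cdot10^s\cdot2^L},\qquad j=\lceil\varepsilon n\rceil.
\]
For $n\ge1/\varepsilon$ we have $j\le2\varepsilon n$ and $n\ge5$.

Let $\mathcal B$ be the set of rooted triangulations with $n$ vertices which do not contain $j$ pairwise disjoint copies of $D$. Choose $K\in\mathcal B$ and $j$ of its $2n-5$ non-root triangles. Replace each of these by a copy of $D$, in any fixed manner. This gives a rooted triangulation $K'$ with $n+sj$ vertices and a set of $j$ copies of $D$ in it. From these data we can recover $K$ and the chosen triangles.

We bound the number of copies of $D$ in $K'$. Fix a maximal family of pairwise disjoint copies in $K$; it covers fewer than $tj$ triangles. A copy in $K'$ either contains one of the $tj$ inserted triangles, or is a copy in $K$ and so shares a triangle with this family. Hence $K'$ contains at most $2tj\cdot9^t=Lj$ copies. It follows that
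\[
|\mathcal B|\binom{2n-5}{j}\le2^{Lj}\,T_{n+sj}\le(2^L10^s)^j\,T_n=(4\varepsilon)^{-j}\,T_n.
\]
Since $\binom{2n-5}{j}\ge(n/j)^j\ge(2\varepsilon)^{-j}$, we obtain $|\mathcal B|\le2^{-\varepsilon n}T_n$. Each triangulation has at least one and at most $12n$ rootings, and the proposition follows.
\end{proof}

\section{Example calculation}\label{sec:example}

Here we verify that the vectors found in Theorem~\ref{thm:rigid} define a smooth projective realisation. In particular, the two extra triangles in $D_*$ cannot be omitted from Corollary~\ref{cor:singular}.

\begin{proposition}\label{prop:example}
There is a smooth projective toric threefold whose triangulation contains a cap. Its combinatorial type cannot be obtained from the tetrahedron by repeatedly cutting off vertices and edges.
\end{proposition}

\begin{proof}
Let $a,b,c$ be a basis of $\R^3$, define the nine interior vectors by \eqref{eq:nineteen} and its rotations, and let $N$ be the lattice generated by all twelve vectors. Let $f$ take the value $6$ at $a,b,c$, the value $3$ at $A,B,C$, the value $2$ at $\alpha,\beta,\gamma$, and the value $0$ at $P,Q,R$. The $27$ interior edges form nine orbits under rotation, and direct substitution gives the following table.
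\[
\begin{array}{c|r@{\;=\;}l|c}
\text{edge }e&\multicolumn{2}{c|}{\text{wall relation}}&\pair fe\\ \hline
Ca&b+\alpha&2C&2\\
Cb&a+\beta&3C-b&5\\
\alpha a&B+C&4\alpha-2a&10\\
\alpha C&a+R&2\alpha&2\\
\beta C&b+R&\beta+C&1\\
RC&\alpha+\beta&R+C&1\\
R\beta&C+P&R+\beta&1\\
R\alpha&C+Q&3R-\alpha&5\\
RQ&\alpha+P&2R&2
\end{array}
\]
The relations show that adjacent triangles generate the same lattice and lie on opposite sides of their common edge. So all triangles are coherently oriented bases of $N$. The boundary of the cap maps homeomorphically to the boundary of the spherical triangle $abc$. By a degree count, the cones therefore triangulate the cone spanned by $a,b,c$. The last column shows that this subdivision is projective.

Add the ray through $-(a+b+c)$ and the three cones joining it to the boundary edges. We obtain a projective subdivision of the face fan of a tetrahedron, hence a projective complete fan. It has a projective resolution which leaves all smooth cones unchanged \cite[Theorem~11.1.9]{CLS}, and this resolution contains the cap.

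Undoing the cutting of a vertex or an edge deletes a vertex of degree $3$ or $4$ from the dual triangulation, and keeps every edge between the other vertices. The twelve vertices of a cap span a graph in which every degree is $5$, so none of them can be the first of the twelve to be deleted. The tetrahedron is therefore never reached.
\end{proof}

\begin{remark}\label{rem:nonprojective}
Theorem~\ref{thm:rigid} fails without projectivity. Let $a,b,c$ be a basis of $N$, and perform star subdivisions at $P=a+b+c$, $B=P+a+c$, $C=P+a+b$ and $\alpha=P+a$, in this order. Now apply to the five cones around $P$ the cyclic subdivision used by Suyama \cite{Suyama}, with new rays
\[
A=P+c,\quad \gamma=P+B,\quad Q=P+\alpha,\quad R=P+C,\quad \beta=P+b.
\]
This realises the cap as a smooth subdivision of a smooth cone, so it can be inserted into any triangle of a smooth fan.
\end{remark}

\begin{thebibliography}{BGR92}

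\bibitem[Ayz16]{Ayzenberg}
A.~Ayzenberg, \emph{Toric manifolds over $3$-polytopes}, arXiv preprint, 2016.

\bibitem[BGR92]{BGR}
E.~A. Bender, Z.-C. Gao and L.~B. Richmond, \emph{Submaps of maps. I. General $0$--$1$ laws}, J. Combin. Theory Ser. B \textbf{55} (1992), 104--117.

\bibitem[CLS11]{CLS}
D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[DJ91]{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem[Del05]{Delaunay}
C.~Delaunay, \emph{On hyperbolicity of toric real threefolds}, Int. Math. Res. Not. (2005), no.~51, 3191--3201.

\bibitem[Del88]{Delzant}
T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

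\bibitem[Ful93]{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[GKS90]{GKS}
J.~Gretenkort, P.~Kleinschmidt and B.~Sturmfels, \emph{On the existence of certain smooth toric varieties}, Discrete Comput. Geom. \textbf{5} (1990), 255--262.

\bibitem[Mor82]{Mori}
S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Oda78]{Oda}
T.~Oda, \emph{Lectures on torus embeddings and applications} (based on joint work with K.~Miyake), Tata Institute of Fundamental Research, 1978.

\bibitem[Rei83]{Reid}
M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry, Vol.~II, Progress in Mathematics 36, Birkh\"auser, 1983, 395--418.

\bibitem[RW88]{RW}
L.~B. Richmond and N.~C. Wormald, \emph{Random triangulations of the plane}, European J. Combin. \textbf{9} (1988), 61--71.

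\bibitem[Suy15]{Suyama}
Y.~Suyama, \emph{Simplicial $2$-spheres obtained from non-singular complete fans}, Dal'nevost. Mat. Zh. \textbf{15} (2015), 277--288.

\bibitem[Tut62]{Tutte}
W.~T. Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\end{thebibliography}

\end{document}
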